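\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\n}[2]{\|#2\|_{#1}}

\begin{document}

\title[A short proof of a blow-up criterion]{A short proof of the blow-up
criterion for classical solutions to the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Xin that a classical solution
of the 3-D compressible Navier--Stokes equations, possibly with vacuum, can be
continued as long as the velocity gradient stays in $L^1_tL^\infty_x$. The proof
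consists of two linear Gronwall inequalities. It treats bounded domains and the
whole space together, and covers all physical viscosity coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a smooth bounded domain in $\R^3$, or $\R^3$ itself. We study the
density $\rho\ge0$ and the velocity $u$ of a viscous barotropic gas in $\Om$,
which satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=Lu,
\end{aligned}\right.
\end{equation}
with $u=0$ on $\p\Om$, or at infinity. Here
$Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u$, and
\begin{equation}\label{phys}
P=a\rho^\gamma,\qquad a>0,\quad\gamma>1,\qquad
\mu>0,\quad\lambda+\tfrac23\mu\ge0 .
\end{equation}

Smooth solutions near a constant state of positive density exist globally
(Matsumura and Nishida \cite{MN}). For large data there are global weak
solutions when $\gamma>3/2$ (Lions \cite{L}; Feireisl, Novotn\'y and
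Petzeltov\'a \cite{FNP}). The local theory of strong and classical solutions
with vacuum was developed by Cho, Choe and Kim \cite{CCK,CK}.

We write $H^k=H^k(\Om)$ for the usual Sobolev spaces, and
\[
D^k=\{v\in L^1_{loc}:\nabla^kv\in L^2\},\qquad
D^1_0=\{v\in L^6\cap D^1: v|_{\p\Om}=0\}.
\]
A dot denotes the material derivative, $\dot f=f_t+u\cdot\nabla f$.

Let us state the local result of Cho and Kim \cite{CK}. Suppose that
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\qquad (\rho_0,P_0)\in H^3,\qquad u_0\in D^1_0\cap D^3,\\
-Lu_0+\nabla P_0=\rho_0g\quad\text{with}\quad g\in D^1_0,\quad
\sqrt{\rho_0}\,g\in L^2,
\end{gathered}
\end{equation}
where $P_0=a\rho_0^\gamma$, and that
\begin{equation}\label{size}
\n{H^3}{(\rho_0,P_0)}+\n{H^2}{\nabla u_0}+\n{L^2}{\nabla g}
+\n{L^2}{\sqrt{\rho_0}\,g}\le N .
\end{equation}
Their construction gives a time $T=T(N)>0$, depending otherwise only on $\Om$
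and the constants in \eqref{phys}, and a unique solution with
\begin{equation}\label{class}
\begin{aligned}
&(\rho,P)\in C([0,T];H^3),\qquad
u\in C([0,T];D^1_0\cap D^3)\cap L^2(0,T;D^4),\\
&u_t\in L^\infty(0,T;D^1_0)\cap L^2(0,T;D^2),\qquad
\sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{aligned}
\end{equation}
This solution is classical for positive times: for $0<s<T$,
\begin{equation}\label{smooth}
u_{tt}\in L^2(s,T;D^1_0),\qquad
(u_t,\nabla^2u)\in C([s,T]\times\overline\Om).
\end{equation}
(For the bound on $u_{tt}$ see also \cite[Lemma 2.1]{HLX3} and
\cite[Theorem 1.3]{Hu}.)

Let $T^*$ be the maximal time of existence in the class \eqref{class}. The local
result can be applied again at almost every time, with $g=-\dot u$, and $N$ is
bounded on each $[0,T]\subset[0,T^*)$. By uniqueness, \eqref{smooth} therefore
holds whenever $0<s<T<T^*$. We use \eqref{smooth} only to justify the
computations, and no bound on its norms is needed.

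Huang and Xin \cite{HX} proved the following two theorems under the additional
hypothesis $7\mu>\lambda$. They are compressible analogues of the
Beale--Kato--Majda criterion \cite{BKM}. The first concerns the Dirichlet
problem.

\begin{theorem}\label{T1}
Let $\Om\subset\R^3$ be a smooth bounded domain, and assume \eqref{phys} and
\eqref{data}. If the classical solution $(\rho,u)$ of \eqref{NS} has a finite
maximal time of existence $T^*$, then
\begin{equation}\label{crit}
\lim_{T\to T^*}\int_0^T\n{L^\infty}{\nabla u}\,dt=\infty .
\end{equation}
\end{theorem}

The second concerns the Cauchy problem.

\begin{theorem}\label{T2}
Let $\Om=\R^3$, and assume \eqref{phys} and \eqref{data}. If the classical
solution of \eqref{NS} has a finite maximal time of existence $T^*$, then
\eqref{crit} holds.
\end{theorem}

The hypothesis $7\mu>\lambda$ was removed by Huang, Li and Xin \cite{HLX1}, who
also replaced $\nabla u$ by its symmetric part. They give the proof for strong
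solutions and remark that the result extends to classical ones. Criteria in
terms of the density, or of Serrin type, are in \cite{SWZ,HLX2}. Thus the
statements above are known, and our contribution is their proof. We do not
reprove those further refinements.

\medskip
\noindent{\bf Remark 1.1.}
Once the density is bounded, the proof in \cite{HX} passes through eight levels
of estimates: the energy; $\rho|u|^{3+\delta}$ in $L^1$; $(\nabla u,\nabla\rho)$
in $L^2$; $\sqrt\rho\,u_t$ in $L^2$; $\nabla\rho$ in $L^6$; $(\rho,P)$ in $H^2$;
$\nabla u_t$ in $L^2$; and $(\rho,P,u)$ in $H^3$. The argument of \cite{HLX1}
dispenses with the second level and stops at the fifth, so for classical
solutions the last three must still be added.

We start at the top instead. There is an energy, equivalent to
\[
\int_\Om\bigl(|\nabla\dot u|^2+|\nabla u|^4+|\nabla u|^2+P^4+P^2\bigr)\,dx,
\]
which satisfies a closed linear differential inequality. The reason is that
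$\nabla\dot u$ scales like $|\nabla u|^2$, so each error term is at most
$C(1+|\nabla u|+P)$ times the energy density, pointwise. This step needs no
derivative of $\rho$, no elliptic estimate, no interpolation and no lower order
energy estimate. A second linear inequality then bounds $(\rho,P)$ directly in
$H^3$.

\medskip
\noindent{\bf Remark 1.2.}
Several ingredients are borrowed. Estimating $\dot u$ by applying
$\p_t+\dv(u\,\cdot)$ to the momentum equation is Hoff's method \cite{Ho}. The
resulting equation, written in terms of the stress and tested with $\ddot u$,
appears in Zodji's work on discontinuous solutions \cite[Appendix A.2]{Z} as the
``third Hoff estimate''. Huang \cite{Hu} uses the related multiplier
$u_{tt}+u\cdot\nabla u_t$. Treating $P$ as a separate transported unknown follows
\cite{CK,HX}, and the use of Moser's inequality for the $H^3$ norm follows
\cite{BKM}. What we have not seen elsewhere is that the third estimate closes
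by itself once $|\nabla u|^4$ is included in the energy, so that all the
intermediate levels can be omitted.

\medskip
\noindent{\bf Remark 1.3.}
Both theorems are proved at once. Section 2 contains the energy estimate.
Section 3 contains the $H^3$ estimate and the continuation of the solution.

\section{Bounds on the density and the acceleration}

Suppose, for a contradiction, that $T^*<\infty$ and
\begin{equation}\label{hyp}
\int_0^{T^*}\n{L^\infty}{\nabla u}\,dt<\infty .
\end{equation}
Fix $t_0\in(0,T^*)$. The constants $C$ may depend on $\Om$, the constants in
\eqref{phys}, $T^*$, the integral \eqref{hyp} and the solution on $[0,t_0]$, but
not on $t$. Repeated indices are summed, $(\nabla v)_{ij}=\p_jv^i$, and
$(\dv F)^i=\p_jF_{ij}$. We set
\[
w=\dot u,\qquad A=\nabla u,\qquad M=(A,P),\qquad b(t)=1+\n{L^\infty}{M(t)} .
\]

\begin{lemma}\label{Lrho}
We have $\rho+P\le C$ on $[0,T^*)\times\Om$, and $\int_0^{T^*}b\,dt\le C$.
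\end{lemma}

\begin{proof}
By \eqref{class}, $u$ and $\nabla u$ are bounded and continuous on
$[0,T]\times\overline\Om$ for $T<T^*$, and $u=0$ on $\p\Om$. So the flow
$X(t,\cdot)$ of $u$ is a $C^1$ diffeomorphism of $\Om$. The mass equation gives
\begin{equation}\label{mass}
\dot\rho=-\rho\tr A,\qquad \dot P=-\gamma P\tr A .
\end{equation}
Integrate along the flow and use \eqref{hyp}.
\end{proof}

We next find the equation for the acceleration $w$. For a $3\times3$ matrix $B$
put
\[
SB=\mu B+(\mu+\lambda)(\tr B)I .
\]
Then $Lv=\dv(S\nabla v)$. The linear map $S$ is symmetric, and
$SB:B\ge\mu|B|^2$ because $\mu+\lambda>0$. The momentum equation reads
\begin{equation}\label{mom}
\rho w=\dv\sigma,\qquad\sigma=SA-PI .
\end{equation}

Let $[s,T]\subset(0,T^*)$. By \eqref{class} and \eqref{smooth}, $M$ is bounded on
$[s,T]\times\Om$, and
\begin{equation}\label{reg}
(M,\nabla w)\in H^1((s,T)\times\Om),\qquad w,\ \dot w\in L^2(s,T;D^1_0).
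\end{equation}
Indeed, $w=u_t+u\cdot\nabla u$ and
$\dot w=u_{tt}+u_t\cdot\nabla u+u\cdot\nabla u_t+u\cdot\nabla w$, where $u$ and
$u_t$ vanish on $\p\Om$. This regularity suffices for all the computations in
this section.

\begin{lemma}\label{Lalg}
There is a matrix-valued quadratic form $Q$, depending only on $\mu$, $\lambda$
and $\gamma$, such that $G=\nabla w+Q(M)$ satisfies
\begin{equation}\label{acc}
\rho\dot w=\dv(SG).
\end{equation}
Moreover, with $m=|G|+|M|^2$, we have almost everywhere
\begin{equation}\label{pt}
|\nabla w|+|\dot M|\le Cm,\qquad |\dot G-\nabla\dot w|\le C|M|\,m .
\end{equation}
\end{lemma}

\begin{proof}
The rule $(\p_jf)^{\textstyle\cdot}=\p_j\dot f-\p_ju^k\p_kf$ gives
\begin{equation}\label{comm}
\dot A=\nabla w-A^2,\qquad
(\nabla w)^{\textstyle\cdot}=\nabla\dot w-(\nabla w)A .
\end{equation}
Apply $f\mapsto\dot f+f\dv u$ to \eqref{mom}. By \eqref{mass}, the left side
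becomes $\rho\dot w$. The $i$-th component of the right side becomes
\[
\p_j\dot\sigma_{ij}-\p_ju^k\p_k\sigma_{ij}+(\p_j\sigma_{ij})\dv u
=\p_j\dot\sigma_{ij}-\p_k(\sigma_{ij}\p_ju^k)+\p_j(\sigma_{ij}\dv u),
\]
since the two terms $\sigma_{ij}\p_j\dv u$ on the right cancel. Hence
\[
\rho\dot w=\dv\bigl(\dot\sigma-\sigma A^T+\sigma\tr A\bigr).
\]
By \eqref{mass} and \eqref{comm},
$\dot\sigma=S\nabla w-S(A^2)+\gamma P(\tr A)I$. Since $\sigma$ is linear in $M$,
\eqref{acc} holds with the quadratic form
\[
Q(M)=-A^2+S^{-1}\bigl(\gamma P(\tr A)I-\sigma A^T+\sigma\tr A\bigr).
\]
The first bound in \eqref{pt} follows from $\nabla w=G-Q(M)$, \eqref{mass} and
\eqref{comm}. The second then follows from
$\dot G-\nabla\dot w=-(\nabla w)A+Q'(M)\dot M$.
\end{proof}

The main estimate is now immediate.

\begin{proposition}\label{Pen}
Under the assumption \eqref{hyp},
\begin{equation}\label{en}
\sup_{t_0\le t<T^*}\bigl(\n{L^2}{\nabla u}+\n{L^2}{\nabla w}
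+\n{L^2}{\sqrt\rho\,w}\bigr)
+\int_{t_0}^{T^*}\n{L^2}{\sqrt\rho\,\dot w}^2\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
e=\tfrac12\,SG:G+|M|^4+|M|^2,\qquad E(t)=\int_\Om e\,dx ,
\]
so that $m^2+|M|^2\le Ce$. By \eqref{pt},
\begin{align*}
\dot e&=SG:\dot G+(4|M|^2+2)\,M\cdot\dot M\\
&\le SG:\nabla\dot w+C|M|m^2+C|M|m\ \le\ SG:\nabla\dot w+Cbe .
\end{align*}
Testing \eqref{acc} with $\dot w$ and \eqref{mom} with $w$ gives
\begin{equation}\label{ibp}
\int_\Om\rho|\dot w|^2dx=-\int_\Om SG:\nabla\dot w\,dx,\qquad
\int_\Om\rho|w|^2dx=-\int_\Om\sigma:\nabla w\,dx .
\end{equation}
There are no boundary terms, as $w,\dot w\in D^1_0$. When $\Om=\R^3$, test first
with $\chi_R\dot w$, where $\chi_R=\chi(\cdot/R)$ is a standard cutoff increasing
to $1$. The extra term is at most
$\n{L^2(|x|>R)}{SG}\n{L^6}{\dot w}\n{L^3}{\nabla\chi}$, which tends to $0$. The
same argument applies to $w$.

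By \eqref{reg}, $e\in W^{1,1}((s,T)\times\Om)$ for $0<s<T<T^*$. So $E$ is locally
absolutely continuous on $(0,T^*)$, and $E'=\int_\Om(\dot e+e\dv u)\,dx$.
Therefore
\begin{equation}\label{G1}
E'+\int_\Om\rho|\dot w|^2dx\le CbE .
\end{equation}
By Lemma \ref{Lrho} and Gronwall's inequality, $E$ is bounded on $[t_0,T^*)$ and
the time integral in \eqref{en} is finite. Finally, by \eqref{pt} and the second
identity in \eqref{ibp},
$\n{L^2}{\nabla u}^2+\n{L^2}{\nabla w}^2+\n{L^2}{\sqrt\rho\,w}^2\le CE$.
\end{proof}

\section{Higher regularity of the density, the pressure and the velocity}

Besides the Sobolev embeddings, we use two standard inequalities. The first is
elliptic regularity for the Lam\'e system \cite{ADN,CCK}: for $v\in D^1_0$ with
$Lv\in H^k$,
\begin{equation}\label{ell}
\n{H^{k+1}}{\nabla v}\le C\bigl(\n{H^k}{Lv}+\n{L^2}{\nabla v}\bigr),
\qquad k=0,1,2 .
\end{equation}
The second is Moser's inequality \cite[Chapter 13, \S3]{T}: for
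$|\beta|+|\beta'|\le3$,
\begin{equation}\label{moser}
\n{L^2}{\p^\beta f\,\p^{\beta'}h}\le
C\bigl(\n{L^\infty}{f}\n{H^3}{h}+\n{L^\infty}{h}\n{H^3}{f}\bigr).
\end{equation}
On a bounded domain, \eqref{moser} follows from the case of $\R^3$ by an
extension operator that is bounded on both $L^\infty$ and $H^3$.

Put
\[
Z(t)=1+\n{H^3}{\rho(t)}+\n{H^3}{P(t)} .
\]
The point of the next lemma is that its bounds are linear in $Z$.

\begin{lemma}\label{Lell}
For almost every $t\in(t_0,T^*)$,
\begin{equation}\label{uH}
\n{H^2}{\nabla u}\le CZ,\qquad
\n{H^3}{\nabla u}\le C\bigl(bZ+\n{L^2}{\sqrt\rho\,\dot w}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{en}, $\n{L^6}{w}+\n{L^2}{\nabla w}\le C$. Also
$\n{W^{2,3}}{\rho}+\n{W^{1,\infty}}{\rho}\le CZ$, while $\rho\le C$. The Leibniz
rule and H\"older's inequality give
\begin{equation}\label{prod}
\n{H^1}{\rho w}\le CZ,\qquad
\n{H^2}{\rho w}\le CZ+C\n{L^2}{\nabla^2w}.
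\end{equation}
Since $Lu=\rho w+\nabla P$, the first bound in \eqref{uH} follows from
\eqref{ell} with $k=1$ and \eqref{en}. In particular
$\n{L^2}{\nabla M}\le CZ$.

Next, \eqref{acc} says that $Lw=\rho\dot w-\dv(SQ(M))$, and
$|\nabla(Q(M))|\le Cb|\nabla M|$. So \eqref{ell} with $k=0$ gives
\[
\n{L^2}{\nabla^2w}\le C\bigl(bZ+\n{L^2}{\sqrt\rho\,\dot w}\bigr).
\]
Insert this in \eqref{prod} and apply \eqref{ell} to $u$ with $k=2$.
\end{proof}

\begin{proposition}\label{PH3}
Under the assumption \eqref{hyp},
\begin{equation}\label{H3}
\sup_{t_0\le t<T^*}\bigl(\n{H^3}{\rho}+\n{H^3}{P}+\n{H^2}{\nabla u}\bigr)\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be $\rho$ or $P$, and let $h=\p^\alpha f$ with $|\alpha|\le3$.
Differentiating \eqref{mass}, we get $\dot h=R$ in the sense of distributions,
where $R$ is a linear combination of products $\p^\beta f\,\p^{\beta'}A_{ij}$
with $|\beta|+|\beta'|=|\alpha|$. By \eqref{moser}, Lemma \ref{Lrho} and
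\eqref{uH},
\[
\n{L^2}{R}\le C\bigl(bZ+\n{H^3}{\nabla u}\bigr)
\le C\bigl(bZ+\n{L^2}{\sqrt\rho\,\dot w}\bigr).
\]
We also have the usual transport estimate
\[
\n{L^2}{h(t)}\le\n{L^2}{h(t_0)}
+\int_{t_0}^t\n{L^2}{R+\tfrac12h\dv u}\,ds .
\]
It follows by integrating
$\p_t(J^{1/2}\,h\circ X)=J^{1/2}(R+\tfrac12h\dv u)\circ X$ in time, where
$J=\det\nabla X$, and so requires no derivative of $h$. Summing over $\alpha$
and $f$, we find
\begin{equation}\label{G2}
Z(t)\le C+C\int_{t_0}^t\bigl(bZ+\n{L^2}{\sqrt\rho\,\dot w}\bigr)\,ds .
\end{equation}
Both $b$ and $\n{L^2}{\sqrt\rho\,\dot w}$ are integrable on $(t_0,T^*)$, by
Lemma \ref{Lrho} and \eqref{en}. Gronwall's inequality bounds $Z$, and then
\eqref{uH} bounds $\n{H^2}{\nabla u}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Suppose that $T^*<\infty$ and \eqref{hyp} holds. For almost every
$t_1\in(t_0,T^*)$, the pair $(\rho,u)(t_1)$ satisfies \eqref{data} with
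$g=-w(t_1)$, by \eqref{mom}. By \eqref{en} and \eqref{H3}, it satisfies
\eqref{size} with a number $N$ independent of $t_1$. Choose such a $t_1$ with
$t_1+T(N)>T^*$. The local solution starting at $t_1$ agrees with $(\rho,u)$ on
$[t_1,T^*)$ by uniqueness, and so continues it as a classical solution past
$T^*$. This is impossible, since $T^*$ is maximal. Hence \eqref{crit} holds.
\end{proof}

\end{document}
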